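# A short proof of the Loibl–Matthes–Zinsl existence theorem without optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loibl, Matthes and Zinsl proved that $\partial_tu=\operatorname{div}(u\nabla[F_z-\operatorname{div}F_p])$ has global nonnegative weak solutions for a class of convex Lagrangians $F(x,z,p)$, in every dimension. Their proof rests on the theory of Wasserstein gradient flows. We give a short proof from textbook facts, using one convex minimization problem with a quadratic penalty and one passage to the limit. It also removes the assumption that the domain is convex. A separate final section treats their second theorem, on the energies $\frac12\int|\nabla f(u)|^2$, by the same method.

## 1. The theorem and its context

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded convex domain with smooth boundary and outer normal $\nu$. We consider
$$\partial_tu=\operatorname{div}(u\nabla\mu),\qquad \mu=F_z(x,u,\nabla u)-\operatorname{div}F_p(x,u,\nabla u),$$
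with $\partial_\nu u=u\,\partial_\nu\mu=0$ on $\partial\Omega$. As in [LMZ, Assumption 1.1], $F\in C^2(\overline\Omega\times[0,\infty)\times\mathbb R^d)$ satisfies the following, for some $\gamma,c,C>0$.

- **(F1)** $F(x,z,p)$ is a nondecreasing function of $|p|$ for fixed $(x,z)$.
- **(F2)** $D^2F[(\xi,\zeta,\pi),(\xi,\zeta,\pi)]\ge\gamma|\pi|^2$ for all $(\xi,\zeta,\pi)\in\mathbb R^d\times\mathbb R\times\mathbb R^d$.
- **(F3)** $F\ge c|p|^2$, and each of $F$, $|F_x|$, $\operatorname{tr}F_{xx}$, $z|F_z|$, $|F_p|^2$ is at most $C(1+|p|^2)$.

Unmarked integrals are over $\Omega$, and $\|\cdot\|$ is the $L^2(\Omega)$ norm. Put
$$K=\Big\{u\in H^1(\Omega):u\ge0,\ \int u=1\Big\},\qquad H^2_\nu=\{u\in H^2(\Omega):\partial_\nu u=0\}.$$
A *test function* is a function $\varphi\in C^\infty(\overline\Omega)$ with $\partial_\nu\varphi=0$. With $F$ and its derivatives evaluated at $(x,u,\nabla u)$, set $\Phi(u)=\int F$ and
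$$N(u,\varphi)=\int F_x\cdot\nabla\varphi+(F-uF_z)\Delta\varphi-F_p\cdot\big(\nabla(u\Delta\varphi)+\nabla^2\varphi\,\nabla u\big).$$

**Theorem 1** ([LMZ, Theorem 1.2]). *For every $u_0\in K$ there is a map $u:[0,\infty)\to K$, continuous in $L^2$ and with $u(0)=u_0$, such that:*

1. *$u\in L^\infty(0,\infty;H^1)$, and $u\in L^2(0,T;H^2_\nu)$ for all $T>0$.*
2. *For every test function $\varphi$ and every $t\ge0$,*
$$\int (u(t)-u_0)\varphi+\int_0^tN(u(s),\varphi)\,ds=0.\tag{1}$$
3. *The energy $\Phi(u(t))$ agrees for almost every $t$ with a nonincreasing function.*

Multiplying (1) by $\eta'(t)$, with $\eta\in C_c^\infty(0,\infty)$, and integrating gives the formulation used in [LMZ]:
$$\int_0^\infty\!\!\int u\varphi\,\eta'\,dx\,dt=\int_0^\infty N(u,\varphi)\,\eta\,dt.$$

We have corrected two misprints in the arXiv statement. It prints a plus sign before $F_p$ and calls the energy "non-decreasing". Its own formulas (5.3) and (3.2) give the minus sign and "nonincreasing".

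### Previous work

To my knowledge, the only existing proof of Theorem 1 in this generality is that of [LMZ]. It extends work of Gianazza–Savaré–Toscani [GST] and Matthes–McCann–Savaré [MMS], and uses the Jordan–Kinderlehrer–Otto scheme [JKO].

Other methods are known when the gradient part of the energy is the Dirichlet integral.

- Regularizing the mobility together with the entropy goes back to Bernis–Friedman [BF]. See [EG, G] for higher dimensions.
- Barrett–Blowey–Garcke [BBG] impose nonnegativity as a constraint in a finite element scheme, and prove convergence for $d=1$.
- Gladbach–Jansen–Lienstromberg [GJL], also for $d=1$, minimize over density–flux pairs with the mobility frozen at the previous time. They keep the density positive by a singular potential, which is removed in a second limit. A related linearization of the Wasserstein distance appears in [CGT].
- Matthes–Pazukhina [MP] minimize over density–flux pairs globally in time, on the circle.
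- Murai [M] and Heinze–Hopf–Liero [HHL] extend transport methods to nonconvex domains.

### What is new

We combine the frozen mobility of [BBG, GJL], the constraint of [BBG] and the entropy of [BF]. The new point is that, with the mobility truncated to $[\varepsilon,1/\varepsilon]$ and time step $\varepsilon^3$, *the errors caused by freezing are controlled by the energy lost in the same step*. This makes all the specialized tools of [LMZ] unnecessary:

| Purpose | Tools in [LMZ] | Here |
|---|---|---|
| Discrete equation | Optimal maps, variation of the Wasserstein distance | Expanding a square |
| $H^2$ bound | Displacement convexity, evolution variational inequality for the heat flow [AGS], flow interchange [MMS] | The same square, and Taylor's formula |
| Compactness | Refined Arzelà–Ascoli theorem [AGS], Rossi–Savaré theorem [RS] | Scalar Arzelà–Ascoli, Rellich |

From [LMZ] we keep two calculus computations, the derivatives of $\Phi$ along a transport flow and along the heat flow. Both are carried out below.

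Apart from basic facts on Sobolev spaces and ordinary differential equations, we use only the classical properties of the Neumann heat equation. Its solution with datum in $H^1$ is continuous from $[0,\infty)$ to $H^1$, is smooth on $(0,\infty)\times\overline\Omega$, and preserves mass and nonnegativity.

Sections 2 and 3 contain the whole proof of Theorem 1.

## 2. One time step

By (F3), the integrands of $\Phi$ and $N(\cdot,\varphi)$ are bounded by a constant times $1+u^2+|\nabla u|^2$. Both functionals are therefore continuous on $K$ in the $H^1$ norm and bounded on bounded sets. Poincaré's inequality gives $\|u\|_{H^1}^2\le C(1+\Phi(u))$ on $K$.

For $0<\varepsilon<1$ define
$$\tau=\varepsilon^3,\qquad m(z)=\max\{\varepsilon,\min\{z,1/\varepsilon\}\},\qquad H(u)=\int h(u),$$
where $h''=1/m$ and $h(1)=h'(1)=0$. Since $0<1/m(z)\le 1/z+\varepsilon$,
$$0\le h(z)\le z\log z-z+1+\varepsilon(z-1)^2\le2(z-1)^2.\tag{2}$$
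Constants $C$ depend only on $F,\Omega,u_0$, and constants $C_\varphi$ also on $\varphi$.

**Proposition 2.** *Let $v\in K$ with $\Phi(v)\le\Phi(u_0)$. There is $u\in K\cap H^2_\nu$ such that $\delta:=\Phi(v)-\Phi(u)\ge0$ and, for every test function $\varphi$,*
$$\gamma\tau\|\nabla^2u\|^2\le H(v)-H(u)+C(\tau+\delta),\tag{3}$$
$$\Big|\int(u-v)\varphi+\tau N(u,\varphi)\Big|\le C_\varphi\sqrt\varepsilon\,(\tau+\delta).\tag{4}$$

*Proof.* **Step 1: minimization.** Put $a=m(v)$. Minimize
$$\Phi(u)+\frac\tau2\int a|V|^2$$
over all $(u,V)\in K\times L^2(\Omega;\mathbb R^d)$ such that
$$\int(u-v)\psi=\tau\int aV\cdot\nabla\psi\qquad\text{for all }\psi\in H^1.\tag{5}$$
The admissible set is closed and convex and contains $(v,0)$. The functional is convex, continuous and coercive. So a minimizer $(u,V)$ exists. Write $A=\int a|V|^2$.

Compare with the admissible pair $(\frac{u+v}2,\frac V2)$. By (F2),
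$$\Phi(u)+\frac\tau2A\le\frac{\Phi(u)+\Phi(v)}2-\frac\gamma8\|\nabla(u-v)\|^2+\frac\tau8A,$$
that is,
$$3\tau A+\gamma\|\nabla(u-v)\|^2\le4\delta.\tag{6}$$
In particular $\delta\ge0$, and $\|u\|_{H^1},\|v\|_{H^1}\le C$.

**Step 2: variations.** Let $(w_s)_{s\ge0}$ be a curve in $K$ that starts at $u$ and has *flux* $j_s$. By this we mean that $s\mapsto j_s$ is continuous in $L^2$ and
$$\int(w_s-u)\psi=\int W_s\cdot\nabla\psi\quad\text{for all }\psi\in H^1,\qquad\text{where } W_s=\int_0^sj_r\,dr.$$
Then $(w_s,V+W_s/(\tau a))$ is admissible, and $W_s=sj_0+o(s)$ in $L^2$. Minimality and expansion of the square give
$$\Phi(u)-\Phi(w_s)\le s\int V\cdot j_0+o(s)\qquad(s\downarrow0).\tag{7}$$
We apply this to two curves.

**Step 3: transport.** The field $\nabla\varphi$ is tangent to $\partial\Omega$, so its flow $X_s$ consists of diffeomorphisms of $\overline\Omega$. Put $J_s=\det DX_s$ and define $w_s\in K$ by $w_s\circ X_s=u/J_s$. This curve is continuous in $L^2$, and $\int w_s\psi=\int u\,(\psi\circ X_s)$. Differentiating for smooth $\psi$ and using density shows that it has flux $w_s\nabla\varphi$.

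A change of variables gives
$$\Phi(w_s)=\int F\big(X_s,\ u/J_s,\ (DX_s)^{-T}\nabla(u/J_s)\big)\,J_s.$$
By (F3), the $s$-derivative of the integrand is bounded by $C_\varphi(1+u^2+|\nabla u|^2)$ for $s\le1$, so we may differentiate under the integral. At $s=0$, the derivative of $J_s$ is $\Delta\varphi$, and those of the three arguments of $F$ are
$$\nabla\varphi,\qquad -u\Delta\varphi,\qquad -\nabla(u\Delta\varphi)-\nabla^2\varphi\,\nabla u.$$
Hence $\Phi(w_s)=\Phi(u)+sN(u,\varphi)+o(s)$. Applying (7) to $\varphi$ and to $-\varphi$ yields
$$N(u,\varphi)=-\int uV\cdot\nabla\varphi.\tag{8}$$

**Step 4: heat flow.** Let $w=w_s$ solve the Neumann heat equation with $w_0=u$. Its flux is $-\nabla w_s$. Put $E_i=(e_i,0,0)$ and $Y_i=(0,\partial_iw,\nabla\partial_iw)$. For $s>0$, integration by parts gives
$$-\frac d{ds}\Phi(w)=-\sum_i\int DF[\partial_iY_i]=\sum_i\int D^2F[E_i+Y_i,Y_i]-\int_{\partial\Omega}F_p\cdot\nabla^2w\,\nu,$$
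where we used $\partial_\nu w=0$.

On $\partial\Omega$, differentiate $\nabla w\cdot\nu=0$ in the tangent direction $\nabla w$. Since $\Omega$ is convex,
$$\nabla w\cdot\nabla^2w\,\nu=-\nabla w\cdot D\nu\,\nabla w\le0.\tag{9}$$
By (F1), $F_p$ is a nonnegative multiple of $\nabla w$, so the boundary integral is nonpositive. In the interior, (F2) gives
$$D^2F[E_i+Y_i,Y_i]=D^2F[Y_i+\tfrac12E_i,Y_i+\tfrac12E_i]-\tfrac14F_{x_ix_i}\ge\gamma|\nabla\partial_iw|^2-\tfrac14F_{x_ix_i}.$$
With (F3), we obtain
$$-\frac d{ds}\Phi(w_s)\ge\gamma\|\nabla^2w_s\|^2-C(1+\|\nabla w_s\|^2).\tag{10}$$
By (7) and the mean value theorem, the left side is at most $-\int V\cdot\nabla u+o(1)$ along some sequence $s\downarrow0$. Along this sequence $w_s\to u$ in $H^1$, and $w_s$ is bounded in $H^2_\nu$. Therefore $u\in H^2_\nu$, and by weak lower semicontinuity
$$\gamma\|\nabla^2u\|^2\le-\int V\cdot\nabla u+C.\tag{11}$$

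**Step 5: proof of (3).** Since $h''\le1/\varepsilon$, Taylor's formula gives $h(u)-h(v)\le(u-v)\psi$, where
$$\psi=h'(v)+\frac{u-v}{2\varepsilon}\in H^1,\qquad a\nabla\psi=\nabla u+\Big(\frac a{2\varepsilon}-1\Big)\nabla(u-v).$$
From $\varepsilon\le a\le1/\varepsilon$ and $\tau=\varepsilon^3$ we get $|\frac a{2\varepsilon}-1|\le a/\varepsilon\le\sqrt{a/\tau}$. Inserting $\psi$ into (5) gives
$$H(u)-H(v)\le\tau\int V\cdot\nabla u+\sqrt{\tau A}\,\|\nabla(u-v)\|.$$
The last term is at most $C\delta$ by (6). Adding $\tau$ times (11) proves (3).

**Step 6: proof of (4).** By (5) and (8),
$$\Big|\int(u-v)\varphi+\tau N(u,\varphi)\Big|=\tau\Big|\int(a-u)V\cdot\nabla\varphi\Big|\le C_\varphi\sqrt{\tau A}\,\Big(\tau\int\frac{(a-u)^2}a\Big)^{1/2}.\tag{12}$$
Considering the cases $z<\varepsilon$ and $z>1/\varepsilon$ shows that $(m(z)-z)^2/m(z)\le\varepsilon(1+z^2)$ for all $z\ge0$. Hence
$$\int\frac{(a-u)^2}a\le2\varepsilon\int(1+v^2)+\frac2\varepsilon\|u-v\|^2.\tag{13}$$
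As $u-v$ has mean zero, (6) and Poincaré's inequality give $\|u-v\|^2\le C\delta$. The right side of (12) is thus at most
$$C_\varphi\sqrt\delta\,(\varepsilon\tau+\varepsilon^2\delta)^{1/2}\le C_\varphi\sqrt\varepsilon\,(\tau+\delta).\qquad\square$$

## 3. Proof of Theorem 1

Starting from $u^0=u_0$, iterate Proposition 2 to obtain $u^1,u^2,\dots$, and put $u_\varepsilon(t)=u^{\lceil t/\tau\rceil}$. The energy $\Phi(u_\varepsilon(t))$ is nonincreasing, so
$$\|u_\varepsilon(t)\|_{H^1}\le C,\qquad|N(u_\varepsilon(t),\varphi)|\le C_\varphi\qquad(t\ge0).\tag{14}$$
The energy losses $\delta$ sum to at most $\Phi(u_0)$. By (2), $H\ge0$ and $H(u_0)\le C$. Summing (3) and (4), and using (14) for the incomplete last time step, gives
$$\int_0^T\|u_\varepsilon\|_{H^2}^2\,dt\le C(1+T),\tag{15}$$
$$\Big|\int(u_\varepsilon(t)-u_0)\varphi+\int_0^tN(u_\varepsilon,\varphi)\,ds\Big|\le C_\varphi\sqrt\varepsilon\,(1+t).\tag{16}$$

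**Convergence in $L^2$.** Fix a countable set $\mathcal D\subset C_c^\infty(\Omega)$ that is uniformly dense in $C_c(\Omega)$. By (14), the time integral in (16) is Lipschitz in $t$, uniformly in $\varepsilon$. Arzelà–Ascoli and a diagonal argument give a sequence $\varepsilon\to0$ along which $\int u_\varepsilon(t)\varphi$ converges for all $t\ge0$ and $\varphi\in\mathcal D$, with a limit that is continuous in $t$.

By Rellich's theorem, all $u_\varepsilon(t)$ lie in one compact subset of $L^2$. On such a set, convergence of the integrals against $\mathcal D$ implies norm convergence. Hence $u_\varepsilon(t)\to u(t)$ in $L^2$ for every $t$, and $u$ is continuous in $L^2$. Clearly $u(0)=u_0$, $u(t)\in K$ and $\|u(t)\|_{H^1}\le C$.

**Convergence in $H^1$.** By bounded convergence, $u_\varepsilon\to u$ in $L^2(0,T;L^2)$. By (15), the convergence also holds weakly in $L^2(0,T;H^2_\nu)$. This proves assertion 1. For $w\in H^2_\nu$,
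$$\|\nabla w\|^2=-\int w\Delta w\le\|w\|\,\|\Delta w\|.\tag{17}$$
Taking $w=u_\varepsilon-u$ shows that $u_\varepsilon\to u$ in $L^2(0,T;H^1)$ for all $T$. Along a subsequence, $u_\varepsilon(t)\to u(t)$ in $H^1$ for almost every $t$.

For these $t$, we have $N(u_\varepsilon(t),\varphi)\to N(u(t),\varphi)$ for every test function. So (14), (16) and bounded convergence give (1). For the same $t$, the energy $\Phi(u(t))$ equals $\liminf_\varepsilon\Phi(u_\varepsilon(t))$, which is a nonincreasing function of $t$. $\square$

**Corollary 3.** *Theorem 1 holds on every bounded connected domain with smooth boundary.*

*Proof.* Convexity of $\Omega$ was used only for the sign in (9). In general, the identity in (9), with (F1) and (F3), gives
$$|F_p\cdot\nabla^2w\,\nu|\le C|F_p||\nabla w|\le C(1+|\nabla w|^2)\quad\text{on }\partial\Omega.$$
The trace inequality $\int_{\partial\Omega}|\nabla w|^2\le C\|\nabla w\|\,\|\nabla w\|_{H^1}$ and Young's inequality then give (10) with $\gamma/2$ in place of $\gamma$. The rest of the proof is unchanged. $\square$

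## 4. Supplement: the second theorem of [LMZ]

This section is not needed for Theorem 1. Let $\Omega$ again be convex. Let $f\in C([0,\infty))\cap C^3((0,\infty))$ satisfy $f(0)=0$ and, on $(0,\infty)$,
$$f''<0,\qquad f'(z)\ge cz^{\alpha-1},\qquad f'f'''\ge(2+\kappa)(f'')^2,$$
where $c>0$ and
$$\max\{0,\tfrac12-\tfrac1d\}<\alpha<1,\qquad\kappa>\kappa_d:=\tfrac12\big(\sqrt{d(d+8)}-d-2\big)\ge0.$$
This is Assumption 1.3 of [LMZ], with the continuity of $f$ used there made explicit. Concavity gives $0\le zf'(z)\le f(z)$, so $zf'(z)$ extends continuously by $0$ at $z=0$. By the condition on $\alpha$, we can fix $q>1$ with $H^1\subset L^{q/\alpha}$. Define
$$N_f(u,\varphi)=\int\Delta f(u)\,\big(\nabla f(u)\cdot\nabla\varphi+uf'(u)\Delta\varphi\big).$$

**Theorem 4** ([LMZ, Theorem 1.4]). *Let $u_0$ be a probability density with $f(u_0)\in H^1$. There are probability densities $u(t)$, $t\ge0$, with $u(0)=u_0$, such that (1) holds with $N_f$ in place of $N$. Moreover,*
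$$u\in L^\infty(0,\infty;L^q),\qquad f(u)\in L^\infty(0,\infty;H^1)\cap L^2(0,T;H^2_\nu)\quad\text{for all }T>0,$$
*and $\|\nabla f(u(t))\|^2$ agrees almost everywhere with a nonincreasing function.*

*Proof.* **(a) The scheme.** For $0<\lambda<1$ put
$$g(z)=f_\lambda(z)=f(z+\lambda)-f(\lambda)+\lambda z.$$
Since $f'''>0$, we still have $g'g'''\ge(2+\kappa)(g'')^2$. Also $\lambda\le g'\le g'(0)$ and $z|g''(z)|\le\int_0^z|g''|\le g'(0)$. Thus $F=\frac12g'(z)^2|p|^2$ satisfies (F3) with constants depending on $\lambda$. Uniformly in $\lambda$,
$$\max\{\lambda z,\ cz^\alpha-f(1)\}\le g(z)\le C(1+z),\qquad0\le zg'(z)\le g(z).\tag{18}$$

Take $\Phi(u)=\frac12\|\nabla g(u)\|^2$ and $u^0=g^{-1}(f(u_0))\in H^1$, and define $K$ with mass $\int u^0$. Let $\varepsilon=\lambda^3$. The time step $\tau\le\lambda$ will be chosen in (c). Constants $C$ and $C_\varphi$ are independent of $\lambda$ and $\tau$, while $C_\lambda$ is independent of $\tau$.

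By (18) and the inequalities of Sobolev and Poincaré, $\int u^0\le C$, and every $v\in K$ with $\Phi(v)\le\Phi(u^0)$ satisfies
$$\|g(v)\|_{H^1}+\|v\|_{L^q}\le C,\qquad\varepsilon\|v\|^2\le C\lambda.\tag{19}$$
In particular $H(u^0)\le C$, by (2).

For such $v$, the minimizer $(u,V)$ in Step 1 exists. Indeed, $\Phi$ is weakly lower semicontinuous, because $u_k\rightharpoonup u$ in $H^1$ implies $g(u_k)\rightharpoonup g(u)$. Comparison with $(v,0)$ gives $\tau A\le2\delta$. Formulas (7), (8), (12) and (13) did not use (F2), so they remain valid.

**(b) The heat flow.** Let $w$ be as in Step 4, and put
$$y=g(w),\qquad\beta=-\frac{g''(w)}{g'(w)^2},\qquad b=\beta|\nabla y|^2,\qquad B=bI+2\beta\,\nabla y\otimes\nabla y.$$
Then $\partial_sy=\Delta y+b$. Integration by parts and (9), applied to $y$, give
$$-\frac d{ds}\Phi(w)=\|\Delta y\|^2+\int b\Delta y\ge\|\nabla^2y\|^2+\int b\Delta y.$$
We have $\nabla\beta=(2(g'')^2-g'g''')(g')^{-4}\nabla y$, so $\nabla\beta\cdot\nabla y\le-\kappa\beta^2|\nabla y|^2$. Therefore
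$$0=\int\operatorname{div}(b\nabla y)\le\int\big(B:\nabla^2y-\kappa b^2\big).$$
As in [LMZ], we use the multiplier $\chi=\sqrt{d/(d+8)}$. In the Frobenius norm, $|B|^2=(d+8)b^2$, and $\operatorname{tr}B=(d+2)b$. Hence $|\chi B-bI|^2=4\chi\kappa_db^2$, and Young's inequality gives
$$-\int b\Delta y\le\int\big((\chi B-bI):\nabla^2y-\chi\kappa b^2\big)\le\frac{\kappa_d}\kappa\|\nabla^2y\|^2.$$
Put $\gamma=1-\kappa_d/\kappa>0$, and from now on write $y=g(u)$. Letting $s\downarrow0$ as in Step 4 yields
$$y\in H^2_\nu,\qquad\gamma\|\nabla^2y\|^2\le-\int V\cdot\nabla u.\tag{20}$$

The function $zg'(z)$ is $C^1$ and Lipschitz. By the product rule, the integrand of $N(u,\varphi)$ equals
$$\operatorname{div}\big(\tfrac12|\nabla y|^2\nabla\varphi\big)-\nabla y\cdot\nabla\big(\nabla y\cdot\nabla\varphi+ug'(u)\Delta\varphi\big).$$
Integrating by parts gives $N(u,\varphi)=N_g(u,\varphi)$.

**(c) The freezing errors.** Testing (5) with $u-v$ gives
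$$\|u-v\|^2\le\sqrt{\tau/\varepsilon}\,\sqrt{\tau A}\,\|\nabla(u-v)\|\le C_\lambda\sqrt\tau.$$
Next test (5) with $h'(u)$. Convexity of $h$, Young's inequality and $|\nabla u|\le|\nabla y|/\lambda$ give
$$H(u)-H(v)\le\tau\int\frac a{m(u)}V\cdot\nabla u\le\tau\int V\cdot\nabla u+\tau A+\tau\int\theta|\nabla y|^2,$$
where $\theta=(a-m(u))^2/(\varepsilon^3\lambda^2)\le C_\lambda\min\{1,|u-v|^2\}$. By Hölder's inequality and the embedding $H^1\subset L^{2d/(d-1)}$ (read $L^\infty$ if $d=1$),
$$\int\theta|\nabla y|^2\le C\|\theta\|_{L^d}\|\nabla y\|_{H^1}^2\le C_\lambda\tau^{1/(2d)}\|\nabla y\|_{H^1}^2.$$
Choose $\tau=\tau(\lambda)$ so small that the last coefficient is at most $\gamma/2$ and $\|u-v\|^2\le\varepsilon\lambda$. This choice does not depend on $v$. Then (20) gives
$$\tfrac\gamma2\tau\|\nabla^2y\|^2\le H(v)-H(u)+C(\tau+\delta),$$
while (12), (13) and (19) give
$$\Big|\int(u-v)\varphi+\tau N_g(u,\varphi)\Big|\le C_\varphi\sqrt\lambda\,(\tau+\delta).$$

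**(d) The limit.** Iterate as in Section 3 to obtain step functions $u_\lambda$ and $y_\lambda=f_\lambda(u_\lambda)$. They satisfy (19) at every time. Summing the last two inequalities shows that $y_\lambda$ is bounded in $L^2(0,T;H^2_\nu)$. Consequently $N_{f_\lambda}(u_\lambda,\varphi)$ is bounded in $L^2(0,T)$, by (18), and for every $t$,
$$\int(u_\lambda(t)-u_\lambda(0))\varphi+\int_0^tN_{f_\lambda}(u_\lambda,\varphi)\,ds\to0\qquad(\lambda\to0).\tag{21}$$

Fix $t$. By Rellich's theorem, every sequence $\lambda\to0$ has a subsequence along which $y_\lambda(t)$ converges in $L^2$ and almost everywhere, say to $\bar y$. Since $f_\lambda^{-1}\to f^{-1}$ locally uniformly, $u_\lambda(t)\to f^{-1}(\bar y)$ almost everywhere. By the $L^q$ bound, this convergence also holds in $L^1$. In particular $u_\lambda(0)\to u_0$, so the masses tend to $1$.

The time integrals in (21) are uniformly $\frac12$-Hölder on bounded intervals. As in Section 3, choose one sequence along which $\int u_\lambda(t)\varphi$ converges for all $t$ and all $\varphi\in\mathcal D$. This determines the subsequential limits just described. Hence, for every $t$,
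$$u_\lambda(t)\to u(t)\ \text{ in }L^1,\qquad y_\lambda(t)\to f(u(t))\ \text{ in }L^2,$$
where $u(t)$ is a probability density and $\|f(u(t))\|_{H^1}+\|u(t)\|_{L^q}\le C$.

By bounded convergence and (17), $y_\lambda\to f(u)$ weakly in $L^2(0,T;H^2_\nu)$ and strongly in $L^2(0,T;H^1)$. Pass to a subsequence that converges almost everywhere in space-time, and in $H^1$ for almost every $t$. The assertion about the energy follows as in Section 3.

Finally, $u_\lambda f_\lambda'(u_\lambda)\to uf'(u)$ almost everywhere. Where $u>0$ this follows from continuity of $f'$, and where $u=0$ it follows from $0\le u_\lambda f'_\lambda(u_\lambda)\le y_\lambda$. Since $y_\lambda$ converges in $L^2((0,T)\times\Omega)$, the same inequality gives convergence in that space. So the integrand of $N_{f_\lambda}(u_\lambda,\varphi)$ is the product of a weakly and a strongly convergent sequence in $L^2$. Passing to the limit in (21) completes the proof. $\square$

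## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[BBG] J. W. Barrett, J. F. Blowey, H. Garcke, Finite element approximation of a fourth order nonlinear degenerate parabolic equation, *Numer. Math.* 80 (1998), 525–556.

[BF] F. Bernis, A. Friedman, Higher order nonlinear degenerate parabolic equations, *J. Differential Equations* 83 (1990), 179–206.

[CGT] C. Cancès, T. O. Gallouët, G. Todeschi, A variational finite volume scheme for Wasserstein gradient flows, arXiv:1907.08305.

[EG] C. M. Elliott, H. Garcke, On the Cahn–Hilliard equation with degenerate mobility, *SIAM J. Math. Anal.* 27 (1996), 404–423.

[G] G. Grün, Degenerate parabolic differential equations of fourth order and a plasticity model with non-local hardening, *Z. Anal. Anwendungen* 14 (1995), 541–574.

[GJL] P. Gladbach, J. Jansen, C. Lienstromberg, Non-Newtonian thin-film equations: global existence of solutions, gradient-flow structure and guaranteed lift-off, arXiv:2301.10300.

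[GST] U. Gianazza, G. Savaré, G. Toscani, The Wasserstein gradient flow of the Fisher information and the quantum drift-diffusion equation, *Arch. Ration. Mech. Anal.* 194 (2009), 133–220.

[HHL] G. Heinze, K. Hopf, M. Liero, Dissipative solutions for fibred Wasserstein gradient flows of Cahn–Hilliard-type energies, arXiv:2610.23718.

[JKO] R. Jordan, D. Kinderlehrer, F. Otto, The variational formulation of the Fokker–Planck equation, *SIAM J. Math. Anal.* 29 (1998), 1–17.

[LMZ] D. Loibl, D. Matthes, J. Zinsl, Existence of weak solutions to a class of fourth order partial differential equations with Wasserstein gradient structure, *Potential Anal.* (2016), doi:10.1007/s11118-016-9565-y. Numbering follows arXiv:1507.05507.

[M] K. Murai, The evolution variational inequality for weighted Wasserstein metrics in non-convex bounded domains, arXiv:2605.13420.

[MMS] D. Matthes, R. J. McCann, G. Savaré, A family of nonlinear fourth order equations of gradient flow type, *Comm. Partial Differential Equations* 34 (2009), 1352–1397.

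[MP] D. Matthes, V. Pazukhina, Solutions to fourth order degenerate parabolic equations obtained via weighted energy dissipation, arXiv:2609.05293.

[RS] R. Rossi, G. Savaré, Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 2 (2003), 395–431.
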